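\documentclass[10pt]{article}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Stable Pairs in the Generalized Road Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A coloring of a directed graph by the edges of another graph $H$ is a
right-resolving homomorphism onto $H$. If $H$ has one vertex, this is a
road coloring. A pair of vertices is stable if, after any word has been
read from both, some further word brings them together. A vertex forks
if it has two distinct successors over the same vertex of $H$.

The bunchy factor conjecture asks for a coloring with a stable pair of
every strongly connected graph that has a fork. It extends the road
coloring theorem to graphs of nonconstant outdegree and implies the
$O(G)$ conjecture of Ashley, Marcus and Tuncel.

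Let the stationary weight of each fiber be one. We prove that the
required coloring exists whenever the forks of all fibers together weigh
more than $2/3$. This includes every graph that has a fork and no
parallel edges. For lighter forks the conjecture remains open.
\end{abstract}

\section*{Introduction}

The road coloring problem of Adler, Goodwyn and Weiss \cite{AGW} was
solved by Trahtman \cite{Tr}. It is a special case of a question that
arose in the classification of one-sided Markov chains by Ashley, Marcus
and Tuncel \cite[Question 4.6]{AMT}: does every strongly connected graph
$G$ have only one minimal synchronizing factor $O(G)$? Here the outdegree
may vary, and the colors are the edges of a second graph.

MacDonald \cite{Ma} showed that a positive answer would follow from the
{\it bunchy factor conjecture}. One of its equivalent forms says that
every strongly connected graph with a fork over its smallest factor has
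a coloring with a stable pair. Another says that a minimal graph has no
such forks. The definitions are given below.

The existence of the required coloring is known for several classes.
MacDonald \cite{Ma} obtained it when the smallest factor is a cycle with
multiple edges, by means of the unique highest tree of \cite{Tr}, and
when there is at most one fork between any two fibers. Morrison \cite{Mo}
enlarged the second class. He also treated graphs having a coloring in
which all colors act as bijections, following Kari's solution for
Eulerian graphs \cite{Ka}. These results restrict the shape of the
factor, the amount of branching or the indegrees.

We use the weights of Friedman \cite{Fr} and the stable pairs of Culik,
Karhum\"aki and Kari \cite{CKK}, \cite{Ka}. The idea that an exchange of
two colors at a vertex can enlarge a synchronizable set is due to Kari
\cite{Ka}; see also \cite{Mo}. The new step is to build the coloring and
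the set together. A fork stays uncolored until the set contains exactly
one of its two ends, and coloring it then adds half of its weight to the
set. A separate argument disposes of the colorings of degree two.

We prove that a graph over an arbitrary factor has a coloring with a
stable pair as soon as its forks have total weight greater than $2/3$
(Theorem \ref{main}). Every single fiber has weight one, and the bound
does not depend on the number or the size of the fibers. So the forks of
a minimal graph weigh at most $2/3$, and a minimal graph without parallel
edges is bunchy (Theorem \ref{minimal}).

This falls short of the conjecture, which has $0$ in place of $2/3$.
Moreover, forks can disappear in a quotient. For this reason we obtain
the uniqueness of $O(G)$ only under a condition on all factors of the
graph (Theorem \ref{og}).

\section*{Preliminaries}

All graphs are finite, directed and strongly connected, and have at least
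one edge. Loops and parallel edges are allowed. Vertices of the graph
$\Gamma$ are written in bold.

We say that $\Gamma$ {\it lies over} a graph $H$, and that $H$ is a
{\it factor} of $\Gamma$, if the vertices of $\Gamma$ are divided into
nonempty {\it fibers} $V_I$, indexed by the vertices $I$ of $H$, so that
each vertex of $V_I$ has as many edges into $V_J$ as there are edges from
$I$ to $J$ in $H$.

A {\it coloring} of $\Gamma$ over $H$ chooses, for all $I$, $J$ and
${\bf q} \in V_I$, a bijection from the edges leading from $\bf q$ into
$V_J$ to the edges from $I$ to $J$. Thus the {\it colors} are the edges
of $H$. Colorings are called right-resolvers in \cite{Ma}.

A {\it word} is a path in $H$, possibly empty. If the word $s$ leads from
$I$ to $J$ and ${\bf q} \in V_I$, then ${\bf q}s \in V_J$ is the end of
the only path from $\bf q$ colored by $s$. For $P \subseteq V_I$ the
image is denoted by $Ps$, and for $P \subseteq V_J$ we put
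$Ps^{-1}=\{{\bf q} \in V_I : {\bf q}s \in P\}$. A word is applied only
where it is defined.

A subset $P$ of a fiber is {\it synchronizable} if $|Ps| \leq 1$ for some
word $s$. Two distinct vertices of a fiber form a {\it deadlock} if they
do not form a synchronizable set. They form a {\it stable pair} if no
word maps them to a deadlock.

The {\it degree} of a coloring is the least size of a set $V_Is$, over
all $I$ and $s$. If some coloring has degree one, $H$ is a
{\it synchronizing factor} of $\Gamma$. A graph is {\it minimal} if it
has no synchronizing factor with fewer vertices.

Among the factors of $\Gamma$ there is, up to isomorphism, exactly one
that has no smaller factor, and its fibers are uniquely determined
\cite{AMT}. It is denoted by $M(\Gamma)$.

A {\it fork} of $\Gamma$ over $H$ is a pair $({\bf q},J)$ such that
$\bf q$ has edges to at least two distinct vertices of $V_J$. The graph
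$\Gamma$ is {\it bunchy} if it has no fork over $M(\Gamma)$ \cite{Ma}.

Choose numbers $\lambda(e)>0$ for the edges $e$ of $H$, equal on parallel
edges and with sum one over the edges entering each vertex. The choice is
otherwise arbitrary. Give each edge of $\Gamma$ the number of its color,
and let $A_{\bf pq}$ be the sum of these numbers over the edges from
$\bf p$ to $\bf q$. The matrix $A$ is irreducible and does not depend on
the coloring. Let $w$ be its positive left eigenvector. We call
$w({\bf q})$ the {\it weight} of the vertex $\bf q$, and also of each fork
$({\bf q},J)$. The weight of a set is the sum of the weights of its
elements. The scale of $w$ is fixed in Lemma \ref{weight}.

The total weight of all forks of $\Gamma$ over $H$ is denoted by $W$.

\section{Some properties of weights and of colorings of degree two}

We need two results of \cite{Ma}. The first extends a theorem of
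\cite{Ka}, and the second is also stated in \cite[Theorem 3.3]{Mo}. They
are used only in Theorems \ref{minimal} and \ref{og}.

\begin{thm} \label{quot} \cite{Ma}
If a coloring of $\Gamma$ over some factor has a stable pair, then
$\Gamma$ is not minimal. A synchronizing factor of a synchronizing factor
of $\Gamma$ is a synchronizing factor of $\Gamma$.
\end{thm}

\begin{thm} \label{uniq} \cite{Ma}
Up to isomorphism, at most one synchronizing factor of $\Gamma$ is both
minimal and bunchy.
\end{thm}

The next three lemmas adapt arguments of \cite{Fr} and \cite{Ka} to
several fibers. We include the proofs.

\begin{lem} \label{weight}
The vector $w$ can be scaled so that $w(V_I)=1$ for every $I$. For every
coloring and every $P \subseteq V_J$,
\begin{equation} \label{mean}
w(P)=\sum_e \lambda(e)\, w(Pe^{-1}),
\end{equation}
where $e$ runs over the edges of $H$ entering $J$.
\end{lem}
Proof. Let $wA=\rho w$, and let $D_{IJ}$ be the sum of $\lambda(e)$ over
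the edges from $I$ to $J$. For ${\bf p} \in V_I$ we have
$\sum_{{\bf q} \in V_J}A_{\bf pq}=D_{IJ}$. Hence the numbers $w(V_I)$
form a positive left eigenvector of $D$ with eigenvalue $\rho$. The
matrix $D$ is irreducible and its column sums are one. By the
Perron--Frobenius theorem, $\rho=1$ and all the numbers $w(V_I)$ are
equal. Summing the equation $w=wA$ over $P$ gives (\ref{mean}).

\medskip
From now on every fiber has weight one.

\begin{lem} \label{degree}
Let a coloring have degree $r$. Then

1) a set in which all pairs are deadlocks has at most $r$ vertices,

2) every vertex lies in such a set with exactly $r$ vertices,

3) every synchronizable set has weight at most $1/r$.
\end{lem}
Proof. Let $F=V_Is$ have $r$ vertices. Any fiber can be mapped into $V_I$
and then by $s$ into $F$, which proves 1). By the minimality of $r$, all
pairs of $F$ are deadlocks, and the same holds for every image $Ft$.
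Since $\Gamma$ is strongly connected, these images cover all vertices.
This proves 2).

Let $K$ have the greatest weight among the synchronizable sets of all
fibers. Each set $Ke^{-1}$ is synchronizable, so by (\ref{mean}) each of
them has weight $w(K)$. By induction, $w(Kt^{-1})=w(K)$ for every word
$t$. For ${\bf q} \in F$ choose $t$ with ${\bf q}t \in K$. No other
vertex of $F$ is mapped by $t$ into $K$, because $K$ contains no
deadlock. Therefore $\{{\bf q}\}s^{-1}=K(st)^{-1}$ has weight $w(K)$. The
$r$ sets $\{{\bf q}\}s^{-1}$ partition $V_I$, whence $w(K)=1/r$.

\begin{lem} \label{separate}
Let $P$ be a nonempty synchronizable set, and let $\bf x$, $\bf y$ be
distinct vertices of one fiber. If no set $Ps^{-1}$ contains exactly one
of them, then they form a stable pair.
\end{lem}
Proof. Given a word $s$, choose $t$ with ${\bf x}st \in P$. Then also
${\bf y}st \in P$, so ${\bf x}s$ and ${\bf y}s$ do not form a deadlock.

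\medskip
The following statement is essentially the case of two-element sets in
\cite[Lemma 3]{Tr}.

\begin{lem} \label{invol}
Let a coloring of degree two have no stable pair. Then each vertex
$\bf p$ forms a deadlock with exactly one vertex $\tau({\bf p})$, and
$\tau({\bf p}e)=\tau({\bf p})e$ for every color $e$.
\end{lem}
Proof. At least one such vertex exists by Lemma \ref{degree}. Suppose
there are two, $\bf q$ and ${\bf q}'$. They are not stable, so some word
$s$ maps them to a deadlock. Then all three pairs from ${\bf p}s$,
${\bf q}s$, ${\bf q}'s$ are deadlocks, contrary to Lemma \ref{degree}.
The last assertion holds because a color maps a deadlock to a deadlock.

\begin{lem} \label{two}
Let the coloring $\chi'$ be obtained from the coloring $\chi$ by
exchanging the colors of two edges that lead from a vertex $\bf v$ to
distinct vertices $\bf x$, $\bf y$ of one fiber.

If both colorings have degree at most two, then one of them has a stable
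pair.
\end{lem}
Proof. Suppose neither has a stable pair. In a coloring of degree one the
pair $\bf x$, $\bf y$ is stable, so both degrees are two. Let $\tau$ and
$\tau'$ be the maps of Lemma \ref{invol} for $\chi$ and $\chi'$. They are
involutions without fixed points, that is, perfect matchings on the
vertices. Their union splits into alternating cycles of even length,
where length two is allowed. Let $Z$ be the cycle through $\bf v$ and let
$2k$ be its length.

For any vertex $\bf p$ consider the sequence
$${\bf p}_0={\bf p}, \quad {\bf p}_1=\tau({\bf p}_0), \quad
{\bf p}_2=\tau'({\bf p}_1), \quad \ldots, \quad
{\bf p}_{2k}=\tau'({\bf p}_{2k-1}),$$
and put $g({\bf p})={\bf p}_{2k}$. The map $g$ fixes every vertex of $Z$.

If ${\bf p} \not\in Z$, then no ${\bf p}_i$ equals $\bf v$, so the two
colorings act in the same way on all ${\bf p}_i$. By Lemma \ref{invol},
the vertices ${\bf p}_ie$ form the sequence of ${\bf p}e$. Thus
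\begin{equation} \label{commute}
g({\bf p}e)=g({\bf p})e \qquad \mbox{for } {\bf p} \not\in Z.
\end{equation}

In the sequence of $\bf v$ we have ${\bf v}_0={\bf v}_{2k}={\bf v}$, and
all other terms differ from $\bf v$. Let $a$ be the color that takes
$\bf v$ to $\bf x$ under $\chi$ and to $\bf y$ under $\chi'$. Apply $a$
according to $\chi$ to the $\tau$-steps of this sequence and according to
$\chi'$ to the $\tau'$-steps. We obtain the alternating sequence
$${\bf x}, \ {\bf v}_1a, \ \ldots, \ {\bf v}_{2k-1}a, \ {\bf y}.$$
Hence $g({\bf x})={\bf y}$.

Now use only $\chi$. Call an ordered pair {\it linked} if its entries are
equal or if it has the form $({\bf p},g({\bf p}))$. A linked pair with
first entry in $Z$ has equal entries. Together with (\ref{commute}), this
shows that every word maps linked pairs to linked pairs. It also shows
that a word taking the first entry of a linked pair to $\bf v$ merges the
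pair. So the linked pair $({\bf x},{\bf y})$ is stable, a contradiction.

\section{The synchronizable set of maximal weight under a partial coloring}

Until the end of the proof of Theorem \ref{main} we suppose that $\Gamma$
has at least one fork over $H$.

Whenever $H$ has at least two edges from $I$ to $J$, select two of them,
$a_{IJ}$ and $b_{IJ}$. For each fork $({\bf q},J)$ with
${\bf q} \in V_I$, select two edges from $\bf q$ to distinct vertices of
$V_J$. These edges are the {\it prongs} of the fork, and the two vertices
are its {\it ends}. Color all edges except the prongs once and for all,
leaving $a_{IJ}$ and $b_{IJ}$ for the prongs of each such fork. Every
fork can now be colored in two ways, independently of the other forks.

\begin{defn}
A {\em partial coloring} $\pi$ chooses one of the two ways for some of
the forks. The other forks are {\em free}. An {\em extension} of $\pi$ is
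a coloring obtained by choosing for the free forks too. The total weight
of the forks colored by $\pi$ is denoted by $w(\pi)$.

A set is {\em $\pi$-synchronizable} if it is synchronizable under every
extension of $\pi$.

Let $m$ be the greatest weight of a vertex. The pair $(\pi,P)$ is
{\em admissible} if $P$ is $\pi$-synchronizable and
$$w(P) \geq m+w(\pi)/2.$$
\end{defn}

Let $\pi$ be given, let $P \subseteq V_J$, and let $e$ be an edge from
$I$ to $J$. Denote by $C(P,e)$ the set of all ${\bf q} \in V_I$ such that
${\bf q}e \in P$ under every extension of $\pi$. Denote by $B(P,e)$ the
set of those $\bf q$ for which this holds under some extensions but not
under all.

\begin{rem} \label{border}
A vertex $\bf q$ belongs to $B(P,e)$ if and only if $e$ is $a_{IJ}$ or
$b_{IJ}$, the pair $({\bf q},J)$ is a free fork, and exactly one end of
this fork lies in $P$. If $P$ is $\pi$-synchronizable, then so is
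$C(P,e)$.
\end{rem}

\begin{lem} \label{half}
For every partial coloring and every $P \subseteq V_J$,
$$w(P)=\sum_e \lambda(e)\Bigl(w(C(P,e))+\frac{1}{2}\,w(B(P,e))\Bigr),$$
where $e$ runs over the edges of $H$ entering $J$.
\end{lem}
Proof. The weights are the same for all extensions. Take the average of
(\ref{mean}) over the extensions. By Remark \ref{border}, each vertex of
$B(P,e)$ lies in $Pe^{-1}$ for exactly half of them.

\begin{lem} \label{greedy}
Suppose that no coloring makes the two ends of a fork a stable pair.

Then there are colorings $\chi$ and $\chi'$, differing at a single fork,
such that $\chi$ has a synchronizable set of weight at least $m+W/2$ and
$\chi'$ has a synchronizable set of weight at least $W/2$.
\end{lem}
Proof. Consider the admissible pairs in which at least one fork is free.
Such a pair exists: leave all forks free and take one vertex of weight
$m$. Choose among them a pair whose set has the greatest weight $\mu$,
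and let $\pi$ be its partial coloring.

No $\pi$-synchronizable set has weight greater than $\mu$, since together
with $\pi$ it would form an admissible pair. Call the
$\pi$-synchronizable sets of weight $\mu$ {\it heavy}.

1) We show first that $B(P,e) \neq \emptyset$ for some heavy $P$ and
some $e$.

Suppose not. Fix an extension of $\pi$ and a free fork with ends $\bf x$,
$\bf y$. For heavy $P$, all the sets $Pe^{-1}=C(P,e)$ are
$\pi$-synchronizable, so their weights are at most $\mu$. By (\ref{mean})
they are all heavy. By induction, $Ps^{-1}$ is heavy for every word $s$.
By our supposition and Remark \ref{border}, no heavy set contains exactly
one of $\bf x$, $\bf y$. Lemma \ref{separate} now shows that this pair is
stable, contrary to the hypothesis.

2) Take a heavy set $P \subseteq V_J$ given by 1). In the formula of
Lemma \ref{half}, the expression in parentheses is at most $\mu$ whenever
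$B(P,e)$ is empty. The coefficients $\lambda(e)$ are positive and have
sum one, and the left side is $\mu$. Hence there is a color $e$ for which
the sets $B=B(P,e)$ and $C=C(P,e)$ satisfy
$$B \neq \emptyset, \qquad w(C)+w(B)/2 \geq \mu.$$

Color each fork $({\bf q},J)$ with ${\bf q} \in B$ so that its prong
ending in $P$ receives the color $e$. This gives a partial coloring
$\pi_1$ with $w(\pi_1)=w(\pi)+w(B)$. Put $P_1=C \cup B$. Every extension
of $\pi_1$ is an extension of $\pi$ and satisfies $P_1e \subseteq P$. So
$P_1$ is $\pi_1$-synchronizable. Furthermore,
$$w(P_1)=w(C)+w(B) \geq \mu+w(B)/2 \geq m+w(\pi_1)/2.$$

Thus $(\pi_1,P_1)$ is admissible and $w(P_1)>\mu$. By the choice of
$\mu$, the partial coloring $\pi_1$ has no free fork. It is therefore a
coloring $\chi$, and $w(P_1) \geq m+W/2$.

3) Take ${\bf v} \in B$, and obtain $\chi'$ from $\chi$ by exchanging the
colors of the prongs of $({\bf v},J)$. This fork is free in $\pi$, so
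$\chi'$ extends $\pi$ and $P$ is synchronizable under $\chi'$. The color
$e$ still maps $P_1 \setminus \{{\bf v}\}$ into $P$. Hence
$P_1 \setminus \{{\bf v}\}$ is synchronizable under $\chi'$, and its
weight is at least $m+W/2-w({\bf v}) \geq W/2$.

\begin{thm} \label{main}
Let $\Gamma$ lie over $H$ and have forks of total weight $W>0$. Then
either some coloring has a stable pair, or some coloring has degree $r$
with
$$3 \leq r \leq 2/W.$$
In particular, if $W>2/3$, then $\Gamma$ has a coloring with a stable
pair.
\end{thm}
Proof. Suppose no coloring has a stable pair, and take $\chi$, $\chi'$
from Lemma \ref{greedy}. By Lemma \ref{degree}, both have degree at most
$2/W$. By Lemma \ref{two}, one of them has degree at least three.

\begin{rem}
If $W \geq 1$, the stable pair can be taken to be the two ends of a fork.
Otherwise Lemma \ref{greedy} would give a synchronizable set of weight
greater than $1/2$. The coloring $\chi$ would then have degree one, and
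all pairs in a fiber would be stable.
\end{rem}

\begin{thm} \label{minimal}
Let $\Gamma$ be a minimal graph. Then over every factor and for every
choice of $\lambda$, the forks of $\Gamma$ have total weight at most
$2/3$. If $\Gamma$ has no parallel edges, then it is bunchy.
\end{thm}
Proof. The bound follows from Theorems \ref{main} and \ref{quot}. Let
$\Gamma$ have no parallel edges, and suppose it has a fork $({\bf q},J)$
over $M(\Gamma)$, with ${\bf q} \in V_I$. Then every vertex of $V_I$ has
at least two edges into $V_J$, and these edges have distinct ends. So
$W \geq w(V_I)=1$, which is impossible.

\begin{thm} \label{og}
Suppose that every factor $\Delta$ of $\Gamma$ which is not bunchy has,
over $M(\Delta)$ and for some choice of $\lambda$, either forks of total
weight greater than $2/3$ or a vertex of weight greater than $1/3$.

Then $\Gamma$ has exactly one minimal synchronizing factor up to
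isomorphism, and this factor is bunchy.

The hypothesis holds, in particular, in each of the following cases:

1) $\Gamma$ has no parallel edges and all its smaller factors are bunchy,

2) some vertex of $\Gamma$ has weight greater than $1/3$ over
$M(\Gamma)$.
\end{thm}
Proof. By Theorem \ref{quot}, a synchronizing factor of $\Gamma$ with the
fewest vertices is minimal. Let $\Delta$ be any minimal synchronizing
factor, and suppose it is not bunchy. By Theorem \ref{quot}, none of its
colorings has a stable pair. By Theorem \ref{main}, its forks weigh at
most $2/3$ and one of its colorings has degree at least three. A single
vertex is a synchronizable set, so by Lemma \ref{degree} every vertex of
$\Delta$ has weight at most $1/3$. This holds for every choice of
$\lambda$ and contradicts the hypothesis. Thus all minimal synchronizing
factors are bunchy, and Theorem \ref{uniq} gives the uniqueness.

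In case 1) only $\Gamma$ itself has to be checked. If it is not bunchy,
then $W \geq 1$, as in the proof of Theorem \ref{minimal}.

In case 2) let $\Delta$ be a factor of $\Gamma$. By the uniqueness of the
smallest factor and of its fibers, $M(\Delta)=M(\Gamma)$, and the vertex
map from $\Gamma$ to $M(\Gamma)$ passes through $\Delta$. Assign to each
vertex of $\Delta$ the sum of the weights of the vertices of $\Gamma$
over it. These sums form a positive left eigenvector of the matrix $A$ of
$\Delta$, for the same $\lambda$, and have total one on each fiber. So
they are the weights of $\Delta$, and one of them exceeds $1/3$.

\end{document}
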